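\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact simulation of Brown-Resnick fields in almost linear time]{Exact simulation of Brown-Resnick random fields in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Brown-Resnick random field with a power variogram can be simulated exactly at any $n$ locations in expected time $n(\log n)^{O(1)}$. For an arbitrary variogram, we reduce the expected number of Gaussian evaluations to at most twice the number needed to write down the extremal functions. We also give a representation that needs a bounded expected number of Gaussian vectors on any set where the Gaussian field is bounded.
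\end{abstract}

\maketitle

\section{Introduction}

Pointwise maxima of spatial data, such as rainfall or temperature, are commonly modeled by max-stable random fields. The most widely used family goes back to Brown and Resnick \cite{BR} and Kabluchko et al.~\cite{KSH}. With Gumbel marginals, it is given by
\begin{equation}\label{eq:BR}
\eta(t)=\sup_{i\ge1}\big(V_i+W_i(t)-\sigma^2(t)/2\big),\qquad t\in\R^d .
\end{equation}
Here $V_1>V_2>\cdots$ form a Poisson process with intensity $e^{-v}dv$, and the $W_i$ are independent copies of a centered Gaussian field $W$ with stationary increments and variance $\sigma^2$. The law of $\eta$ is determined by the variogram $\gamma(t)=\frac12\E(W(t)-W(0))^2$. We ask how much work it takes to sample $\eta$ exactly on a set $S$ of $n$ locations.

The first exact method is due to Dieker and Mikosch \cite{DM}. By a change of measure, they rewrote \eqref{eq:BR} so that the $i$th term is at most $V_i+\log n$ on $S$. Their algorithm uses on average at least $n$ Gaussian vectors of length $n$. The extremal functions algorithm of Dombry et al.~\cite{DEO} uses exactly $n$ on average. Liu et al.~\cite{LBDM} lowered the cost to that of $o(n^\eps)$ Gaussian vectors for every $\eps>0$, provided $S$ stays in a fixed set on which $W$ is bounded. They also obtained linear time for Brownian motion at the dyadic points of $[0,1]$. See Oesting and Strokorb \cite{OS22} for a survey.

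Another approach uses the sup-normalized representation of Oesting et al.~\cite{OSZ}, whose terms can be drawn by rejection \cite{OSS}. The recent exact sampler of Vence-Nogueira \cite{VN} for Lipschitz tilts of a Gaussian measure applies to these terms, and its query complexity is dimension-free. That representation also involves a normalizing constant, which is in general unknown.

We prove three results. The first extends the representation theorem of \cite{DM} and replaces $\log n$ by a bound that depends only on $\E\max_SW$. This removes the factor $n^\eps$ of \cite{LBDM} for Brown-Resnick fields.

The second result holds for every variogram and every $S$. Let $\kappa(S)$ be the expected number of terms in \eqref{eq:BR} that attain the supremum somewhere in $S$. We show that the algorithm of \cite{DEO}, run in random order and with early rejection, evaluates on average at most $2(n-1)\kappa(S)$ Gaussian increments instead of $n(n-1)$. Writing down the terms that attain the supremum already takes $(n-1)\kappa(S)$ increments.

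The third and main result concerns the power variograms $\gamma(t)=|t|^\alpha/2$. For all $0<\alpha\le2$, all $d$ and all sets of $n$ locations, we sample $\eta$ exactly in expected time $n(\log n)^{O(1)}$, preprocessing included. The bound does not depend on the spacing or on the diameter of $S$, and it is optimal up to the logarithmic factor. For comparison, with the usual Gaussian generators the methods of \cite{DEO,LBDM} take time $n^{1+\eps}$ on regular grids in a fixed cube, $n^2\log n$ on grids of growing extent, and $n^3$ on scattered locations when the Cholesky factorization is counted.

The power of the logarithm in the third result is large, and we have not run numerical experiments. We also do not know whether every variogram can be handled on arbitrarily large domains at the cost of $(\log n)^{O(1)}$ Gaussian vectors.

\subsection*{Notation}
Throughout, $n=|S|\ge2$ and $\gamma(s-t)>0$ for distinct $s,t\in S$. The latter is no restriction, since otherwise $\eta(s)=\eta(t)$ a.s. We put $X=W-\sigma^2/2$ and $w(S)=\E\max_SW$.

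The terms of \eqref{eq:BR}, restricted to $S$, form a Poisson process $\Phi$ on $\R^S$, whose intensity we call $\Lambda$. At each $s\in S$, almost surely exactly one $f\in\Phi$ has $f(s)=\eta(s)$. It is the \emph{extremal function} at $s$; see \cite{DE}. The \emph{cell} $\cell(s)$ consists of the points of $S$ with the same extremal function as $s$. Thus $\kappa(S)$ is the expected number of cells. We use the Mecke formula \cite[Thm.~4.1]{LP}: for measurable $F\ge0$,
\[
\E\sum_{f\in\Phi}F(f,\Phi\setminus\{f\})=\int\E F(f,\Phi)\,\Lambda(df).
\]

Running times count operations on real numbers, much as in \cite{LBDM}. An operation is an arithmetic step, a comparison, a draw of a uniform variable, or an evaluation of $\exp$, $\log$, $\gamma$, the normal distribution function or its inverse. We also allow integer parts, which serve only to locate points in a grid. The letter $C$ denotes constants that may change from line to line.

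\section{Representations}\label{sec:rep}

In \cite{DM} the law of $W$ is tilted by its value at a random location. We tilt by a random affine combination of values, and we allow negative coefficients. The theorems of this and the next two sections are proved in Section~\ref{sec:proofs}.

Let $\mathcal A$ be the set of $a\in\R^S$ with $\sum_sa(s)=1$. For $a\in\mathcal A$, write
\[
(\gamma*a)(t)=\sum_{s\in S}a(s)\gamma(t-s),\qquad q(a)=\frac12\sum_{s,t\in S}a(s)a(t)\gamma(s-t).
\]
Given a finitely supported probability measure $\mu$ on $\mathcal A$, put
\[
H(x)=\int\exp\big(\langle a,x\rangle+q(a)\big)\,\mu(da),\qquad x\in\R^S.
\]

\begin{theorem}\label{thm:rep}
\textup{(i)} Let $A_1,A_2,\ldots$ be iid with law $\mu$, independent of $(V_i,W_i)_{i\ge1}$, and let $Y_i=W_i-\gamma*A_i$. The functions
\[
f_i(t)=V_i+Y_i(t)-\log H(Y_i),\qquad t\in S,
\]
form a Poisson process with intensity $\Lambda$. In particular, $\sup_if_i$ has the law of $(\eta(t))_{t\in S}$.

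\textup{(ii)} There is a measure $\mu$ with $n$ atoms, each having at most three nonzero coordinates, for which
\[
x(t)-\log H(x)\le G:=C\big(1+w(S)^2\big),\qquad x\in\R^S,\ t\in S.
\]
The constant $C$ is universal.
\end{theorem}

\begin{remark}
If $\mu$ is carried by the unit vectors $\delta_s$, then (i) is the representation of \cite{DM} on $S$. For such $\mu$ the bound in (ii) cannot be smaller than $\log n$. A point mass at $\delta_s$ gives the terms $V_i+Z_i^s$, where
\[
Z_i^s(t)=W_i(t)-W_i(s)-\gamma(t-s).
\]
Related tilts appear in \cite{Ha,OS18}, and (i) is proved by the change of measure of \cite{DM}. The new part is (ii).
\end{remark}

\begin{remark}\label{rem:mu}
The measure in (ii) is computed in advance from a nested sequence of partitions of $S$. If $S\subset[0,1)^d$ and $\gamma(t)\le C|t|^\alpha$ for some $\alpha>0$, the $k$th partition can be taken to consist of the dyadic cubes of side $2^{-\lfloor2^k/d\rfloor}$, for $k\ge1$. The proof then gives an explicit $\mu$, and a bound $G$ that does not depend on $S$.
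\end{remark}

With $\mu$ as in (ii), the stopping rule of Schlather \cite{Sch} applies. We generate $f_1,f_2,\ldots$ and stop before the first $i$ with $V_i+G\le\min_S\max_{j<i}f_j$. No later term can change the maximum. Each term costs one Gaussian vector, drawn by any method, and $O(n)$ further operations.

\begin{corollary}\label{cor:bounded}
The number $N$ of Gaussian vectors used by this exact algorithm satisfies
\[
\Pro(N\ge k)\le2\exp\big(-k\,e^{-C(1+w(S)^2)}\big),\qquad k\ge1,
\]
and $\kappa(S)\le\E N\le e^{C(1+w(S)^2)}$, with universal constants. In particular, if $\E\sup_TW<\infty$, then each moment of $N$ is bounded uniformly over all finite $S\subset T$.
\end{corollary}

\begin{proof}
Write $w=w(S)$ and $\eta=\sup_if_i$. For $s,t\in S$ we have $w\ge\E\max(W(s),W(t))=\sqrt{\gamma(s-t)/\pi}$. Jensen's inequality therefore gives $\E\exp(\min_SZ_1^s)\ge e^{-w-\pi w^2}$. The variable $\min_S\eta$ stochastically dominates $\sup_i(V_i+\min_SZ_i^s)$, so
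\[
\Pro\big(\max\nolimits_Se^{-\eta}>y\big)\le\exp\big(-y\,e^{-w-\pi w^2}\big),\qquad y>0.
\]
Since $e^{-V_k}$ is a sum of $k$ independent standard exponential variables, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\Pro(e^{-V_k}\le k/2)\le(\sqrt e/2)^k.
\end{equation}
If $N\ge k$, then $e^{-V_k}\le e^G\max_Se^{-\eta}$. The tail bound follows by taking $y=ke^{-G}/2$. All extremal functions are among $f_1,\ldots,f_N$, so $\kappa(S)\le\E N$.
\end{proof}

The number $\kappa(S)$ is close to the extremal coefficient $\theta(S)=\E\max_Se^X$. This shows that the boundedness of $W$ is needed in Corollary~\ref{cor:bounded}.

\begin{corollary}\label{cor:theta}
We have $\theta(S)\le\kappa(S)\le(1+\log n)\theta(S)$. If $\gamma$ is bounded on $T-T$, then $\kappa$ is bounded on the finite subsets of $T$ if and only if $w$ is.
\end{corollary}

\begin{proof}
By the Mecke formula, $\kappa(S)=\E\Lambda\{f:f\not\le\eta\}=\E\max_Se^{X-\eta}$, with $X$ independent of $\eta$. Each $e^{-\eta(t)}$ is standard exponential. The lower bound follows from Jensen's inequality, conditionally on $X$. The upper bound follows from $\E\max_Se^{-\eta}\le1+\log n$. For the last claim, combine Corollary~\ref{cor:bounded} with
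\[
\theta(S)=\E\max\nolimits_Se^{Z_1^s}\ge\exp\big(w(S)-\max_{t\in S}\gamma(t-s)\big).\qedhere
\]
\end{proof}

\section{A simulation algorithm}\label{sec:alg}

On a large domain, the bound on $\E N$ in Corollary~\ref{cor:bounded} can be much larger than $\kappa(S)$. The algorithm of this section closes that gap, with no assumption on $\gamma$ or $S$.

Order the locations as $t_1,\ldots,t_n$, and start from $M\equiv-\infty$ on $S$. There are $n$ stages. Stage $j$ has its own Poisson process of \emph{heights} $V_{j1}>V_{j2}>\cdots$ with intensity $e^{-v}dv$, and its own independent copies $W_{j1},W_{j2},\ldots$ of $W$. Its \emph{candidates} are
\[
f_{ji}(t)=V_{ji}+W_{ji}(t)-W_{ji}(t_j)-\gamma(t-t_j).
\]
For $i=1,2,\ldots$, as long as $V_{ji}>M(t_j)$, we \emph{examine} $f=f_{ji}$ as follows.
\begin{enumerate}
\item Evaluate $f$ at $t_1,\ldots,t_{j-1}$ in this order. Discard it at the first $m$ with $f(t_m)\ge M(t_m)$, without generating its other values.
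\item If $f$ is not discarded, accept it: evaluate it at $t_{j+1},\ldots,t_n$ and replace $M$ by $\max(M,f)$.
\end{enumerate}
The output is $M$ after stage $n$. An \emph{evaluation} is the generation of one increment $W_{ji}(t_m)-W_{ji}(t_j)$ with $m\ne j$.

The candidates and the acceptance rule are those of \cite{DEO}, and exactness is known from there. What we add is early rejection in a random order, and the resulting count.

\begin{theorem}\label{thm:lazy}
For every ordering, the output has the law of $(\eta(t))_{t\in S}$. If the ordering is uniformly random, the expected number of evaluations equals
\[
2\sum_{m=1}^{n-1}\kappa_m\le2(n-1)\kappa(S),
\]
where $\kappa_m$ is the average of $\kappa$ over the subsets of $S$ of size $m$.
\end{theorem}

To see why, consider a cell with $k$ points. These points produce about $k$ candidates. A random ordering meets the cell after about $n/k$ steps, and this turns out to be the number of evaluations spent on each candidate. So each cell costs about $n$, whatever its size.

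Each evaluation takes one normal variable and $O(n)$ operations. Indeed, write $W(t_m)-W(t_1)=\sum_{l\le m}L_{ml}g_l$, with a Cholesky factor $L$ and iid standard normal $g_l$. At stage $j$, first draw $y=W(t_j)-W(t_1)$. Put $r_m=y-\sum_{l<m}L_{jl}g_l$ and $s_m=\sum_{l\ge m}L_{jl}^2$. Given $y$ and $(g_l)_{l<m}$, the variable $g_m$ is normal with mean $L_{jm}r_m/s_m$ and variance $1-L_{jm}^2/s_m$, or standard normal if $s_m=0$. Thus one factorization serves all stages, and the expected time per sample is $O(n^2\kappa(S))$. The ordering and $L$ can be reused for any number of independent samples. Pseudo-code is in Appendix~\ref{app:code}.

\begin{remark}\label{rem:opt}
An algorithm that generates every extremal function on all of $S$ evaluates at least $(n-1)\kappa(S)$ increments on average. This class contains the algorithms of \cite{DEO,DM,OSZ} and the record-breaking algorithm of \cite{LBDM}. Within it, Theorem~\ref{thm:lazy} is optimal up to a factor of two for each $\gamma$ and each $S$. Since $\kappa_m\le m$, our count never exceeds the $n(n-1)$ evaluations of \cite{DEO}.
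\end{remark}

\section{Power variograms}\label{sec:power}

In this section $\gamma(t)=|t|^\alpha/2$ with $0<\alpha\le2$, and $\ell=\log n$. Constants depend only on $\alpha$ and $d$. We get below the bound of Remark~\ref{rem:opt} by evaluating each function only where it can matter.

\begin{theorem}\label{thm:main}
There is an algorithm which, given any set $S$ of $n\ge2$ points in $\R^d$, returns an exact sample of $(\eta(t))_{t\in S}$ in an expected number of at most
\[
C\,n\,(\log n)^{(d+4)(1+d/\alpha)}
\]
operations, including all preprocessing.
\end{theorem}

\subsection*{Gaussian values on demand}
The first ingredient replaces the Cholesky factor. Since only increments matter, we regard $W$ as defined up to an additive constant.

\begin{proposition}\label{prop:gauss}
After $O(n\ell^{d+4})$ operations of preprocessing, independent exact copies of $(W(t))_{t\in S}$ can be generated as follows. Each copy is first declared \emph{regular} or \emph{exceptional}, in $O(1)$ operations.
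\begin{enumerate}
\item The values of a regular copy can be revealed one at a time, in any order, in $O(\ell^{d+4})$ operations each. They satisfy
\[
|W(s)-W(t)|\le\tau|s-t|^{\alpha/2},\qquad s,t\in S,
\]
for a known deterministic $\tau$ with $\tau^2=O(\ell^{d+4})$.
\item A copy is exceptional with probability at most $n^{-4}$. It is then generated in full, in expected time $O(n^3)$.
\end{enumerate}
\end{proposition}

\subsection*{Localization}
Put $B=4\ell$ and $R=(16\tau^2+8B)^{1/\alpha}$. Tile $\R^d$ by half-open cubes of side $R$. For $s\in S$, let $\nb(s)$ be the set of points of $S$ that lie in the cube of $s$ or in one of its $3^d-1$ neighbors.

We call the algorithm of Section~\ref{sec:alg}, with a uniformly random ordering and the copies of Proposition~\ref{prop:gauss}, the \emph{full} algorithm. The \emph{local} algorithm is the same, except that a candidate of stage $j$ is evaluated, tested and used to update $M$ only on $\nb(t_j)$. Whenever the local algorithm draws a height $V_{ji}$, it raises an \emph{alarm} if
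\begin{itemize}
\item[(a)] $\max(V_{ji},M(t_j))\le-B$, or
\item[(b)] $V_{ji}>M(t_j)$, and either $V_{ji}>B$ or $W_{ji}$ is exceptional.
\end{itemize}
If there is no alarm, we return the output of the local algorithm. At the first alarm, we abandon it and run the full algorithm from the start with the \emph{same} ordering, heights and Gaussian copies. All random variables drawn so far are kept. This is the algorithm of Theorem~\ref{thm:main}.

\begin{remark}
The bound $n(\log n)^{O(1)}$ also holds for $\gamma(t)=\frac12\sum_{i=1}^r|D_it|^{\alpha_i}$, where $0<\alpha_i\le2$ and the matrices $D_i$ have no common nonzero null vector. This includes the rainfall model of \cite{BHZ} and space-time models as in \cite{DKS}. Apply Proposition~\ref{prop:gauss} independently to the sets $D_iS$, padded to $n$ points. A copy is then exceptional with probability at most $rn^{-4}$, and regular copies satisfy $|W(s)-W(t)|\le\tau\sqrt{2r\gamma(s-t)}$. Since $\gamma(t)\ge c|t|^{\min\alpha_i}$ for $|t|\ge1$, a polylogarithmic $R$ still ensures \eqref{eq:far} below. The rest of the proof is unchanged, with constants that depend on $\gamma$.
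\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection*{The representation}
We need the majorizing measure theorem; see Talagrand \cite[Thm.~2.4.1]{Ta}. Diameters refer to the metric $\sqrt{2\gamma(s-t)}$.

\begin{lemma}\label{lem:mm}
There are partitions $\mathcal P_0=\{S\},\mathcal P_1,\ldots$ of $S$, each refining the previous one, with $|\mathcal P_k|\le2^{2^k}$ and
\[
D:=\max_{t\in S}\sum_{k\ge0}2^{k/2}\operatorname{diam}P_k(t)\le C\,w(S).
\]
Here $P_k(t)$ is the block of $\mathcal P_k$ that contains $t$, and $C$ is universal.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
(i) Let $a\in\mathcal A$. From $\Cov(W(s),W(t))=\sigma^2(s)/2+\sigma^2(t)/2-\gamma(s-t)$ we obtain $\E e^{\langle a,X\rangle+q(a)}=1$ and
\[
\Cov\big(W(t),\langle a,W\rangle\big)=\sigma^2(t)/2-(\gamma*a)(t)+\langle a,\sigma^2\rangle/2 .
\]
Under the density $e^{\langle a,X\rangle+q(a)}$, the vector $X$ therefore has the law of $W-\gamma*a$ plus a constant. Hence $\E[H(X)F(X)]=\E F(Y_1)$ for each measurable $F\ge0$ that is invariant under addition of constants. Since $H(x+c)=e^cH(x)$, this applies to
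\[
F(x)=\int1_U\big(v+x-\log H(x)\big)e^{-v}dv
\]
for a Borel set $U\subset\R^S$. A shift of $v$ gives $H(x)F(x)=\int1_U(v+x)e^{-v}dv$. Thus $\Lambda(U)=\E F(Y_1)$. By the marking and mapping theorems, $(f_i)$ is a Poisson process with this intensity.

(ii) Enumerate $S$, and let $\pi_k(t)$ be the first point of $P_k(t)$. Then $\pi_0$ is a constant $o$, and $\pi_k(t)=t$ for large $k$ because $D<\infty$. For $s\ne o$, let $k(s)\ge1$ be the least $k$ with $\pi_k(s)=s$, and call $s'=\pi_{k(s)-1}(s)$ the parent of $s$. Put
\[
\varrho_s=\sqrt{2\gamma(s-s')},\qquad b_s=D+2^{k(s)/2+1},\qquad a_s=\delta_o+\frac{b_s}{\varrho_s}(\delta_s-\delta_{s'}).
\]
Let $[t]$ be the set of points other than $o$ on the path from $t$ to $o$. These are the points $s=\pi_k(t)$ with $\pi_k(t)\ne\pi_{k-1}(t)$. Such a point has $k(s)=k$ and $\varrho_s\le\operatorname{diam}P_{k-1}(t)$. Therefore
\begin{equation}\label{eq:path}
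\sum_{s\in[t]}\varrho_s\le D,\qquad\sum_{s\in[t]}\varrho_sb_s\le D^2+3D.
\end{equation}
At most $2^{2^k}$ points have $k(s)=k$, so $\sum_se^{-b_s^2/2}\le\sum_{k\ge1}(2e^{-2})^{2^k}<1$. Let $\mu$ give mass $\frac12e^{-b_s^2/2}$ to each $a_s$, and the remaining mass, which is at least $\frac12$, to $\delta_o$.

Fix $x\in\R^S$. Put $\bar x(t)=x(t)-x(o)+\gamma(t-o)$ and $y_s=(\bar x(s)-\bar x(s'))/\varrho_s$. Since
\[
q(a_s)=\frac{b_s}{\varrho_s}\big(\gamma(s-o)-\gamma(s'-o)\big)-\frac{b_s^2}2,
\]
we have $\langle a_s,x\rangle+q(a_s)=x(o)+b_sy_s-b_s^2/2$. Let $z=\max_s(y_s-b_s)_+$. Because $b_s\ge D$,
\[
H(x)\ge\tfrac12e^{x(o)}\Big(1+\sum_{s\ne o}e^{b_s(y_s-b_s)}\Big)\ge\tfrac12e^{x(o)+Dz}.
\]
On the other hand, \eqref{eq:path} gives
\[
x(t)-x(o)\le\bar x(t)=\sum_{s\in[t]}\varrho_sy_s\le D^2+3D+Dz.
\]
Hence $x(t)-\log H(x)\le D^2+3D+\log2$, and Lemma~\ref{lem:mm} completes the proof.
\end{proof}

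\subsection*{Counting evaluations}
The next lemma expresses the work of the algorithm of Section~\ref{sec:alg} in terms of the cells of $\Phi$. Its first assertion and the case $A=\emptyset$ are in \cite{DEO}. Write $S_j=\{t_1,\ldots,t_j\}$.

\begin{lemma}\label{lem:count}
Fix the ordering. The accepted functions are distributed as the extremal functions of $\Phi$. For $A\subset S_{j-1}$, the expected number of candidates $f$ that are examined at stage $j$ and satisfy $f<M$ on $A$ equals $\Pro(\cell(t_j)\cap A=\emptyset)$.
\end{lemma}

\begin{proof}
We think of every candidate as defined on all of $S$, whether or not it is evaluated. Let $\Phi_j$ be the set of functions accepted in the first $j$ stages, and let $M_j$ be their maximum. Given $\Phi_j$, let $\Psi_j$ be a Poisson process whose intensity is $\Lambda$ restricted to $\{f<M_j\text{ on }S_j\}$. We claim that $\Phi_j\cup\Psi_j$ has the law of $\Phi$.

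This is clear for $j=0$. Assume it for $j-1$. By Theorem~\ref{thm:rep}(i), the candidates of stage $j$ form a Poisson process $\Pi_j$ with intensity $\Lambda$, independent of the earlier stages. So we may take
\[
\Psi_{j-1}=\{f\in\Pi_j:f<M_{j-1}\text{ on }S_{j-1}\}.
\]
Stage $j$ accepts the point of $\Psi_{j-1}$ with the largest height $f(t_j)$ if that height exceeds $M_{j-1}(t_j)$, and accepts nothing otherwise. When $\Psi_{j-1}$ is scanned by decreasing height, the level $M_j(t_j)$ is a stopping time. By the strong Markov property, the points below it are conditionally Poisson, with the intensity further restricted to $f(t_j)<M_j(t_j)$. Since $M_j=M_{j-1}$ on $S_{j-1}$, these points can serve as $\Psi_j$. This proves the claim. It follows that $M_j$ has the law of $\eta$ on $S_j$, and $j=n$ gives the first assertion.

A point $f\in\Pi_j$ is examined exactly when $f(t_j)$ exceeds the value $M_j(t_j)$ that would result from $\Pi_j\setminus\{f\}$. By the Mecke formula for $\Pi_j$, the expected number in the lemma is
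\[
\E\Lambda\{f:f(t_j)>M_j(t_j),\ f<M_j\text{ on }A\}
=\E\Lambda\{f:f(t_j)>\eta(t_j),\ f<\eta\text{ on }A\}.
\]
By the Mecke formula for $\Phi$, the right-hand side is the expected number of points of $\Phi$ that are extremal at $t_j$ and at no point of $A$. That number is the indicator of $\{\cell(t_j)\cap A=\emptyset\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
Exactness is part of Lemma~\ref{lem:count}. Let the ordering be uniform and independent of $\Phi$, and put $\kappa_0=0$. For $m\le j$, exchangeability gives
\[
\Pro\big(\cell(t_j)\cap S_{m-1}=\emptyset\big)=\Pro\big(\cell(t_m)\cap S_{m-1}=\emptyset\big)=\kappa_m-\kappa_{m-1}=:p_m .
\]
An examined candidate of stage $j$ is evaluated at $t_m$, where $m<j$, exactly when it lies below $M$ on $S_{m-1}$. By Lemma~\ref{lem:count}, there are on average $p_m$ such candidates. In the same way, stage $j$ accepts on average $p_j$ candidates, and each needs $n-j$ further evaluations. The total is
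\[
\sum_{j=1}^n\Big(\sum_{m<j}p_m+(n-j)p_j\Big)=2\sum_{m=1}^n(n-m)p_m=2\sum_{m=1}^{n-1}\kappa_m .
\]
Finally, $\kappa_m\le\kappa(S)$.
\end{proof}

\subsection*{The Gaussian generator}
From here on, $\gamma(t)=|t|^\alpha/2$. We first construct a sparse approximate square root of the covariance. Approximating a power by a sum of Gaussians through the trapezoidal rule is a standard device \cite{BM}, and localized expansions of fractional Brownian motion are familiar from wavelet theory \cite{MST}. We need a small \emph{relative} error for every configuration of points, and the tree in Step~1 provides it.

\begin{lemma}\label{lem:sparse}
Let $\eps=n^{-6}$. In $O(n\ell^{d+4})$ operations one can compute vectors $\psi(t)\in\R^I$, $t\in S$, with at most $Q=O(\ell^{d+3})$ nonzero coordinates each and $|I|\le nQ$, such that
\begin{equation}\label{eq:spectral}
(1-\eps)\Var\langle a,W\rangle\le\Big|\sum_{t\in S}a(t)\psi(t)\Big|^2\le\Var\langle a,W\rangle
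\end{equation}
for all $a\in\R^S$ with $\sum_ta(t)=0$.
\end{lemma}

\begin{proof}
For $\alpha=2$, take $\psi(t)=t$. Let $\alpha<2$. For vectors $a,\tilde a$ with sum zero, put
\[
\En(a,\tilde a)=\Cov\big(\langle a,W\rangle,\langle\tilde a,W\rangle\big),\qquad
E_u(a,\tilde a)=\sum_{s,t}a(s)\tilde a(t)\exp\big(-e^{-2u}|s-t|^2\big).
\]
With $c_\alpha=\alpha/(2\Gamma(1-\alpha/2))$ we have $\gamma(t)=c_\alpha\int_\R(1-\exp(-e^{-2u}|t|^2))e^{\alpha u}\,du$. Hence $\En=c_\alpha\int_\R e^{\alpha u}E_u\,du$. Let $\hat a(\omega)=\sum_ta(t)e^{i\langle\omega,t\rangle}$ and $F(u)=\exp((d+\alpha)u-e^{2u}/4)$. The Fourier transform of the Gaussian kernel gives
\begin{equation}\label{eq:fourier}
e^{\alpha u}E_u(a,a)=(4\pi)^{-d/2}\int_{\R^d}|\hat a(\omega)|^2\,|\omega|^{-d-\alpha}F(u+\log|\omega|)\,d\omega .
\end{equation}
In particular, $\En(a,a)$ is a constant multiple of $\int|\hat a(\omega)|^2|\omega|^{-d-\alpha}d\omega$.

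\emph{Step 1: a well-conditioned basis.}
In $O(n\log n)$ operations one can build a graph on $S$ with $O(n)$ edges in which any two points $s,t$ are joined by a path of Euclidean length at most $2|s-t|$; see Vaidya \cite{Va}. Start with singleton clusters, each its own root, and go through the edges of this graph by increasing length. When an edge joins two different clusters, merge them, and make the root $s$ of the smaller one a child of the root $s'$ of the other. Ties are broken arbitrarily. Denote the smaller cluster by $A_s$ and put $r_s=|s-s'|$.

The result is a tree on $S$ with some root $o$. Its depth is at most $\log_2n$, since a cluster at least doubles when its root becomes a child. The set $A_s$ consists of $s$ and its descendants. Let $\lambda$ be the length of the graph edge that caused the merger. The merged cluster is connected by graph edges of length at most $\lambda$, so $r_s\le n\lambda$. All graph edges leaving $A_s$ have length at least $\lambda$. Thus
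\[
\operatorname{dist}(A_s,S\setminus A_s)\ge\lambda/2\ge r_s/(2n).
\]

The vectors $a_s=r_s^{-\alpha/2}(\delta_s-\delta_{s'})$, $s\ne o$, are a basis of the vectors with sum zero, and $\En(a_s,a_s)=1$. We claim that every $a=\sum_sb_sa_s$ satisfies
\begin{equation}\label{eq:cond}
\Big(\sum_s|b_s|\Big)^2\le Cn^5\,\En(a,a).
\end{equation}
Fix $s$, put $\rho=r_s/(6n)$, and let $\chi$ be a fixed smooth probability density supported in the unit ball. Let $g$ be the convolution of $\rho^{-d}\chi(\cdot/\rho)$ with the indicator of the $\rho$-neighborhood of $A_s$. Then $g=1$ on $A_s$ and $g=0$ on $S\setminus A_s$. The only tree edge leaving $A_s$ is $(s,s')$, so $\langle a,g\rangle=b_sr_s^{-\alpha/2}$. The neighborhood has volume at most $Cn\rho^d$, and $|\omega|^{d+\alpha}|\hat\chi(\rho\omega)|^2\le C\rho^{-d-\alpha}$. Plancherel's theorem gives $\int|\hat g(\omega)|^2|\omega|^{d+\alpha}d\omega\le Cn\rho^{-\alpha}$. By Fourier inversion and the Cauchy-Schwarz inequality,
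\[
b_s^2\,r_s^{-\alpha}\le Cn\rho^{-\alpha}\,\En(a,a).
\]
So $b_s^2\le Cn^3\En(a,a)$, which proves \eqref{eq:cond}.

\emph{Step 2: finitely many scales.}
Let $0<h\le1$. The function $F$ is analytic and decays exponentially in the strip $|\operatorname{Im}u|\le\pi/8$, so $|\hat F(\xi)|\le Ce^{-\pi|\xi|/8}$. Poisson summation gives
\[
\sup_{x\in\R}\Big|h\sum_{u\in h\Z}F(u+x)-\int_\R F\Big|\le Ce^{-1/h}.
\]
By \eqref{eq:fourier}, the quadratic form $c_\alpha h\sum_{u\in h\Z}e^{\alpha u}E_u$ approximates $\En$ with relative error $Ce^{-1/h}$. By polarization, the two forms differ by at most $Ce^{-1/h}$ at each pair $(a_s,a_t)$.

Let $\beta=\min(\alpha,2-\alpha)$ and $z=u-\log r_s$. Then
\[
e^{\alpha u}E_u(a_s,a_s)=2e^{\alpha z}\big(1-\exp(-e^{-2z})\big)\le2e^{-\beta|z|}.
\]
Since $E_u$ is positive semidefinite, it follows that
\[
e^{\alpha u}|E_u(a_s,a_t)|\le2\exp\big(-\tfrac\beta2|u-\log r_s|-\tfrac\beta2|u-\log r_t|\big).
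\]
With $J_s=\{u\in h\Z:|u-\log r_s|\le1/(4h)\}$, we conclude that
\begin{equation}\label{eq:scales}
\Big|\En(a_s,a_t)-c_\alpha h\sum_{u\in J_s\cap J_t}e^{\alpha u}E_u(a_s,a_t)\Big|\le Ce^{-\beta/(8h)}.
\end{equation}

\emph{Step 3: finitely many terms at each scale.}
For $x\in\R^d$ and $m\in\Z^d$, put
\[
\phi_m(x)=(4h/\pi)^{d/4}\exp\big(-2|x-\sqrt h\,m|^2\big)\,1\big\{|x-\sqrt h\,m|\le h^{-1/2}\big\}.
\]
The vector $\phi(x)=(\phi_m(x))_m$ has $O(h^{-d})$ nonzero coordinates. Without the indicator, $\langle\phi(x),\phi(y)\rangle$ would equal
\[
e^{-|x-y|^2}(4h/\pi)^{d/2}\sum_m\exp\Big(-4\Big|\sqrt h\,m-\frac{x+y}2\Big|^2\Big)=e^{-|x-y|^2}\big(1+O(e^{-\pi^2/(4h)})\big),
\]
again by Poisson summation. The coordinates removed by the indicator have squared norm at most $e^{-2/h}(4h/\pi)^{d/2}\sum_m\exp(-2|x-\sqrt h\,m|^2)\le Ce^{-2/h}$. So, uniformly in $x$ and $y$,
\begin{equation}\label{eq:lattice}
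\langle\phi(x),\phi(y)\rangle=e^{-|x-y|^2}+O(e^{-1/h}).
\end{equation}

For $s\ne o$, define a vector $\psi_s$ indexed by $(u,m)\in h\Z\times\Z^d$ through
\[
\psi_s(u,m)=1\{u\in J_s\}\,(c_\alpha he^{\alpha u}r_s^{-\alpha})^{1/2}\big(\phi_m(e^{-u}s)-\phi_m(e^{-u}s')\big).
\]
It has $O(h^{-d-2})$ nonzero coordinates. For $u\in J_s$ we have $e^{\alpha u}r_s^{-\alpha}\le e^{1/(2h)}$. By \eqref{eq:lattice}, $\langle\psi_s,\psi_t\rangle$ is therefore within $Ch^{-1}e^{-1/(2h)}$ of the second term in \eqref{eq:scales}. Hence
\begin{equation}\label{eq:entry}
\big|\langle\psi_s,\psi_t\rangle-\En(a_s,a_t)\big|\le Ce^{-\beta/(8h)},\qquad s,t\ne o.
\end{equation}

\emph{Step 4: conclusion.}
Let $\psi(t)$ be the sum of $r_s^{\alpha/2}\psi_s$ over the points $s\ne o$ on the path from $t$ to $o$. If $a=\sum_sb_sa_s$, then $\sum_ta(t)\psi(t)=\sum_sb_s\psi_s$. By \eqref{eq:cond} and \eqref{eq:entry}, the squared norm of this vector approximates $\En(a,a)$ with relative error at most $Cn^5e^{-\beta/(8h)}$. Take $1/h$ to be a large constant multiple of $\ell$, so that this error is at most $\eps/3$. Dividing $\psi$ by $(1+\eps/3)^{1/2}$ gives \eqref{eq:spectral}. Each $\psi(t)$ has $O(h^{-d-2}\log n)=O(\ell^{d+3})$ nonzero coordinates. Computing them all, and sorting the set $I$ of indices that occur, takes $O(n\ell^{d+4})$ operations.
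\end{proof}

We remove the approximation error by the classical composition method; see Devroye \cite{De}. What matters here is that the cost of sampling the remainder does not grow as $\eps\to0$.

\begin{lemma}\label{lem:mix}
Let $\Sigma$ and $\tilde\Sigma$ be positive definite $k\times k$ matrices with $(1-\eps)\Sigma\preceq\tilde\Sigma\preceq\Sigma$, where $0<k\eps\le1/2$. Then
\[
N(0,\Sigma)=(1-k\eps)\,N(0,\tilde\Sigma)+k\eps\,\nu
\]
for a probability measure $\nu$ that can be sampled in expected time $O(k^3)$.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\tilde\varphi$ be the two densities, and put $\|x\|^2=x^\top\Sigma^{-1}x$. We have $1\le\det\Sigma/\det\tilde\Sigma\le(1-\eps)^{-k}$ and $0\preceq\tilde\Sigma^{-1}-\Sigma^{-1}\preceq2\eps\Sigma^{-1}$. Hence
\[
1-\eps\|x\|^2\le\tilde\varphi(x)/\varphi(x)\le(1-k\eps)^{-1},
\]
and so
\[
0\le\frac{\varphi(x)-(1-k\eps)\tilde\varphi(x)}{k\eps}\le\varphi(x)+\frac{\|x\|^2}k\,\varphi(x).
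\]
The middle expression is the density of $\nu$. The right-hand side is a sum of two probability densities. The second belongs to $\chi_{k+2}LU$, where $LL^\top=\Sigma$, $U$ is uniform on the unit sphere, and $\chi_{k+2}$ is an independent chi variable with $k+2$ degrees of freedom. Rejection sampling from the equal mixture of the two needs two trials on average. After two Cholesky factorizations, a trial takes $O(k^2)$ operations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Fix $o\in S$ and let $g$ be standard normal in $\R^I$. Let $\Sigma$ and $\tilde\Sigma$ be the covariance matrices of $(W(t)-W(o))_{t\ne o}$ and $(\langle\psi(t)-\psi(o),g\rangle)_{t\ne o}$. For $\alpha<2$, they are positive definite by \eqref{eq:cond} and \eqref{eq:spectral}, and Lemma~\ref{lem:mix} applies with $k=n-1$. So we obtain an exact copy by sampling from $\nu$ with probability $k\eps\le n^{-4}/2$, and by setting $W(t)=\langle\psi(t),g\rangle$ otherwise. For $\alpha=2$, the second option is already exact, and we always use it.

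Put $b=\sqrt{2\log(2n^5Q)}$. Call the copy regular if the second option is used and $\max_i|g_i|\le b$. Since $\Pro(\max_i|g_i|>b)\le nQe^{-b^2/2}=n^{-4}/2$, a copy is exceptional with probability at most $n^{-4}$. The probabilities of the three cases are explicit, so the case can be drawn first.

Given that the copy is regular, the $g_i$ are independent normal variables conditioned to lie in $[-b,b]$. We draw each of them when it is first needed, and store it in a balanced search tree. A value $W(t)$ then takes $O(Q\ell)$ operations. By the Cauchy-Schwarz inequality and \eqref{eq:spectral},
\[
|W(s)-W(t)|\le b\sqrt{2Q}\,|\psi(s)-\psi(t)|\le b\sqrt{2Q}\,|s-t|^{\alpha/2}.
\]
So we may take $\tau^2=2Qb^2=O(\ell^{d+4})$.

An exceptional copy requires either a sample from $\nu$, or a sample of $g$ given $\max_i|g_i|>b$. For the latter, draw the first index with $|g_i|>b$ from its truncated geometric law. Given this index, the coordinates are independent with explicit laws. In both cases the expected time, including the computation of $\tilde\Sigma$, is $O(n^3+n^2Q)=O(n^3)$.
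\end{proof}

\subsection*{Almost linear time}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the local and the full algorithm on the same ordering, heights and Gaussian copies. Denote their current vectors by $M'$ and $M$.

\emph{Exactness.}
If $t\notin\nb(t_j)$, then $r=|t-t_j|>R$. A regular candidate of stage $j$ with height at most $B$ therefore satisfies
\begin{equation}\label{eq:far}
f(t)\le B+\tau r^{\alpha/2}-r^\alpha/2\le B-r^\alpha/4<-B,\qquad t\in S\setminus\nb(t_j).
\end{equation}
We claim that, until an alarm, the two algorithms examine and accept the same candidates, that $\max(M',-B)=\max(M,-B)$ on $S$, and that $M(t_m)>-B$ for every completed stage $m$.

Suppose this holds when $V_{ji}$ is drawn, and that no alarm is raised. Since (a) fails, either $M'(t_j)=M(t_j)>-B$, or both values are at most $-B$ and $V_{ji}>-B$. So the algorithms agree on whether to examine $f_{ji}$, and if they do not examine it, the stage ends with $M(t_j)>-B$. If they examine it, \eqref{eq:far} applies because (b) fails. The candidate then passes all the tests that the local algorithm omits, and the other tests have the same outcome in both algorithms. The omitted updates do not change $\max(M,-B)$. The claim follows by induction.

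Thus, with or without an alarm, we return the output of the full algorithm. It is exact by Proposition~\ref{prop:gauss} and Theorem~\ref{thm:lazy}.

\emph{Cost before an alarm.}
Sorting the points into cubes and listing the neighborhoods in the chosen order takes $O(n\ell)$ operations, as each point belongs to the neighborhoods of at most $3^d$ cubes. By Lemma~\ref{lem:count} with $A=\emptyset$, the full algorithm examines $n$ candidates on average. It remains to count the evaluations of the local algorithm.

Fix the ordering and let $s=t_j$. An examined candidate of stage $j$ is tested at $t_m\in\nb(s)$, where $m<j$, only if it lies below $M$ on $\nb(s)\cap S_{m-1}$. By Lemma~\ref{lem:count}, the expected number of tests at this stage is at most
\[
\sum_{m<j:\ t_m\in\nb(s)}\Pro\big(\cell(s)\cap\nb(s)\cap S_{m-1}=\emptyset\big).
\]
This is at most the expected rank, within $\nb(s)$, of the first point of $\cell(s)\cap\nb(s)$. In a uniform ordering of $v$ objects, the first of $k$ marked ones has mean rank $(v+1)/(k+1)\le v/k$. After averaging over the ordering, the expected number of tests at the stage of $s$ is therefore at most
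\[
|\nb(s)|\;\E\frac1{|\cell(s)\cap\nb(s)|}.
\]
Let $U$ be the set of points of $S$ in one cube, and let $\nb(U)\supset U$ be their common neighborhood. The sum $\sum_{s\in U}1/|\cell(s)\cap U|$ is the number of cells that meet $U$, and its mean is $\kappa(U)$. So the stages of $U$ make on average at most $|\nb(U)|\kappa(U)$ tests. The functions accepted in these stages are distinct extremal functions at points of $U$. They need on average at most $|\nb(U)|\kappa(U)$ further evaluations.

The set $U$ is covered by $\lceil R\rceil^d$ unit cubes, and $\kappa$ is subadditive. Since $W$ has stationary increments and $\E\sup_{[0,1]^d}W<\infty$, Corollary~\ref{cor:bounded} gives $\kappa(U)\le CR^d$. Moreover, $\sum_U|\nb(U)|\le3^dn$. The expected number of evaluations is thus $O(nR^d)$. Each takes $O(\ell^{d+4})$ operations, and $R=O(\ell^{(d+4)/\alpha})$. This gives the bound in the theorem, which also covers the preprocessing.

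\emph{Cost after an alarm.}
An alarm of type (a) implies that the output of the full algorithm is at most $-B$ at some location. This has probability at most $n\exp(-e^B)\le n^{-3}$. Some height exceeds $B$ with probability at most $ne^{-B}=n^{-3}$. Whether the full algorithm examines $f_{ji}$ is independent of the randomness used to generate $W_{ji}$. So it examines on average at most $n\cdot n^{-4}$ exceptional copies, and generating them takes expected time $O(1)$ in total. Altogether, an alarm has probability at most $3n^{-3}$.

Let $N_j$ be the number of candidates examined at stage $j$ of the full algorithm. If $N_j\ge k$, then the final value of $M(t_j)$ is at most $V_{jk}$. This value is standard Gumbel, so \eqref{eq:chernoff} gives $\Pro(N_j\ge k)\le(\sqrt e/2)^k+e^{-k/2}$. Hence $\E(\sum_jN_j)^2\le Cn^2$. By the Cauchy-Schwarz inequality,
\[
\E\Big[\sum_jN_j\,;\ \text{alarm}\Big]\le Cn^{-1/2}.
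\]
Apart from the generation of exceptional copies, each candidate takes $O(n\ell^{d+4})$ operations. The expected cost after an alarm is therefore $O(n\ell^{d+4})$, which completes the proof.
\end{proof}

\appendix
\section{Pseudo-code}\label{app:code}
Below is the algorithm of Section~\ref{sec:alg} in Matlab notation. The locations are assumed to be shuffled already. The entry \verb|Gam(m,j)| is $\gamma(t_m-t_j)$, and \verb|L| is an $n\times n$ lower triangular factor of the covariance matrix of $(W(t_m)-W(t_1))_{m\le n}$.

\begin{verbatim}
function M = brownresnick(Gam,L)
  n = size(Gam,1);  M = -Inf(n,1);  f = zeros(n,1);  g = f;
  s = cumsum(L.^2,2,'reverse');
  for j = 1:n
    E = -log(rand());
    while -log(E) > M(j)
      y = sqrt(s(j,1))*randn();  r = y;  keep = true;
      for m = 1:n
        g(m) = randn();
        if s(j,m) > 0
          g(m) = L(j,m)*r/s(j,m) + sqrt(1-L(j,m)^2/s(j,m))*g(m);
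        end
        r = r - L(j,m)*g(m);
        f(m) = -log(E) + L(m,1:m)*g(1:m) - y - Gam(m,j);
        if m < j && f(m) >= M(m), keep = false; break; end
      end
      if keep, M = max(M,f); end
      E = E - log(rand());
    end
  end
end
\end{verbatim}

\end{document}
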